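\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sspec}{sspec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}

\title{Converse symplectic interlacing via two block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleting $k$ modes from a $2n\times 2n$ real positive definite matrix gives a
symplectic spectrum that interlaces the original one with step $2k$. Grover,
Mishra, Singh, and Temjensangba recently proved that all spectra interlacing in
this way occur, and that point transformations suffice to produce them. Their
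proof rests on the solution of an inverse singular value problem for low-rank
perturbations. We give a short, self-contained proof of the same theorem, using
only the spectral theorem and a partial fraction expansion. The realizing matrix
is $LL^\top\oplus K^\top K$, where $L$ and $K$ are block triangular matrices
computed from the two spectra by arithmetic and square roots.
\end{abstract}

\section{Introduction}

By Williamson's theorem \cite{Williamson}, a real symmetric positive definite
matrix $A$ of order $2n$ is determined up to symplectic congruence by $n$
numbers $0<\mu_1\le\cdots\le\mu_n$, its symplectic eigenvalues. Many classical
facts about Hermitian eigenvalues have counterparts for these numbers.

Cauchy's interlacing theorem is one of them. Let $d_1\le\cdots\le d_{n-k}$ be the
symplectic eigenvalues of the submatrix left after $k$ modes are deleted from
$A$. Krbek, Tyc, and Vlach \cite{KTV} showed that
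\begin{equation}\label{eq:interlacing}
  \mu_j\le d_j\quad(1\le j\le n-k),
  \qquad
  d_j\le\mu_{j+2k}\quad(1\le j\le n-2k);
\end{equation}
see also Bhatia and Jain \cite{BJ}. The converse was left open in \cite{KTV},
with numerical evidence for $k=1$. For $n=2$ it follows from the work of Eisert
et al.\ \cite{ETRS} on one-mode marginals.

The converse of Cauchy's theorem is due to Fan and Pall \cite{FP}. The converse
of \eqref{eq:interlacing} was proved by Grover, Mishra, Singh, and Temjensangba
\cite{GMST}, who also showed that $A$ may be taken of the form
\[
  (X\Lambda X^\top)\oplus(X^{-\top}\Lambda X^{-1}),
  \qquad \Lambda\coloneqq\diag(\mu_n,\ldots,\mu_1).
\]
Theirs is the only earlier proof we know. It encodes the $d_j$ as singular values
of a rank-$k$ perturbation of $\Lambda$ and obtains the perturbation from a
theorem of Chu and Chu \cite{CC}. It then derives a normalization of the factors
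of the perturbation and reconstructs $X$ from them.

We prove the full theorem of \cite{GMST} without the theorem of Chu and Chu and
without the encoding, normalization, and reconstruction steps. The argument has
two parts.

\begin{description}
\item[(a) One diagonal matrix serves both spectra:]
Let $C$ be diagonal with entries $\min(d_j,\mu_{j+k})$. There are matrices $U$
and $V$ with $k$ columns such that $C^2+UU^\top$ has eigenvalues $d_j^2$ and
$(C^2\oplus0_k)+VV^\top$ has eigenvalues $\mu_j^2$. Their entries are square
roots of partial fraction coefficients; see Lemma~\ref{lem:update}.

\item[(b) One product joins the two updates:]
If $V_2$ consists of the last $k$ rows of $V$ and $V_1$ of the others, then
\[
  \underbrace{\begin{bmatrix}I&V_1-U\\0&V_2\end{bmatrix}}_{K}\,
  \underbrace{\begin{bmatrix}C&U\\0&I\end{bmatrix}}_{L}
  =\begin{bmatrix}C&V_1\\0&V_2\end{bmatrix}.
\]
The global spectrum of $LL^\top\oplus K^\top K$ is determined by the product
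$KL$, from which $U$ has cancelled. Its local spectrum is determined by
$C^2+UU^\top$, in which $V$ does not appear.
\end{description}

The ingredients of (a) are classical, and we prove them only to keep the argument
complete. Lemma~\ref{lem:update} is a converse of Weyl's inequalities; see
Thompson \cite{T76}, Wang and Zheng \cite{WZ}, and, for rank one,
\cite[Theorem~4.3.26]{HJ}. The rank-one formula is usually attributed to
L\"owner \cite{Lowner}. Passing through an intermediate spectrum is a standard
device, found for instance in \cite{FP} and in Thompson's work on singular values
of submatrices \cite{T72}. The idea of using point transformations comes from
\cite{KTV,GMST}. Our contribution is (b), which reduces the symplectic problem to
two independent symmetric ones.

Section~\ref{sec:prelim} fixes notation. The proof occupies
Sections~\ref{sec:lemmas} and~\ref{sec:main}. Section~\ref{sec:construction}
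collects the formulas and gives an example, and Section~\ref{sec:gaussian}
recalls the consequence for Gaussian states.

\section{Symplectic spectra, submatrices, and point transformations}
\label{sec:prelim}

All matrices are real unless stated otherwise, and eigenvalues are listed with
multiplicity. A matrix $S$ of order $2n$ is symplectic if $S^\top JS=J$, where
$J\coloneqq\begin{bsmallmatrix}0&I_n\\-I_n&0\end{bsmallmatrix}$. A symmetric
positive definite matrix $A$ has \emph{symplectic spectrum}
$\sspec(A)=(\mu_1,\ldots,\mu_n)$ if it is congruent, through a symplectic matrix,
to $N\oplus N$ with $N=\diag(\mu_1,\ldots,\mu_n)$ and
$0<\mu_1\le\cdots\le\mu_n$. The list is unique, since $JA$ then has eigenvalues
$\pm i\mu_j$.

For $\I\subseteq\{1,\ldots,n\}$, the \emph{$s$-principal submatrix} $A_\I$ keeps
the rows and columns of $A$ numbered $j$ and $n+j$ with $j\in\I$.

For $X\in\mathrm{GL}_n(\R)$, the \emph{point transformation} $X\oplus X^{-\top}$
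is symplectic. Given a positive diagonal matrix $N$, the matrices
\[
  (XNX^\top)\oplus(X^{-\top}NX^{-1}),\qquad X\in\mathrm{GL}_n(\R),
\]
form the \emph{point-symplectic orbit} of $N\oplus N$. Each of them is positive
definite, and its symplectic eigenvalues are the diagonal entries of $N$.
Replacing $X$ by $\Pi X$, with $\Pi$ a permutation matrix, permutes the modes and
stays on the orbit.

\section{Point-symplectic orbits and updates of a diagonal matrix}
\label{sec:lemmas}

The first lemma recognizes members of an orbit. It is a form of the familiar
description of the symplectic spectrum of a block diagonal matrix; compare
\cite[Lemma~3.1]{GMST}.

\begin{lemma}\label{lem:orbit}
Let $N$ be positive diagonal, $P$ symmetric, and $K$ invertible, all of the same
order. If $KPK^\top$ has the same eigenvalues as $N^2$, then $P\oplus K^\top K$
lies on the point-symplectic orbit of $N\oplus N$.
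\end{lemma}

\begin{proof}
Write $KPK^\top=ON^2O^\top$ with $O$ orthogonal, and put
$X\coloneqq K^{-1}ON^{1/2}$. Then $XNX^\top=P$ and
$X^{-\top}NX^{-1}=K^\top K$.
\end{proof}

The second lemma will be used once for each of the two spectra.

\begin{lemma}\label{lem:update}
Let $k\ge1$, and let $a_1,\ldots,a_r$ and $b_1,\ldots,b_r$ be real numbers with
\[
  a_j\le b_j\quad(1\le j\le r),\qquad b_j\le a_{j+k}\quad(1\le j\le r-k).
\]
Put $\Delta\coloneqq\diag(a_1,\ldots,a_r)$. Then there is an $r\times k$ matrix
$W$ such that $\Delta+WW^\top$ has eigenvalues $b_1,\ldots,b_r$.
\end{lemma}

\begin{proof}
Suppose first that $k=1$. We have a chain $a_1\le b_1\le\cdots\le a_r\le b_r$ and
seek a vector $w$. If two neighbouring terms $a_i$ and $b_j$ are equal, set
$w_i=0$, which splits off the eigenvalue $a_i=b_j$, and erase both terms. What
remains is a shorter chain of the same form, possibly empty. We may therefore
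assume that all the inequalities are strict. Expand in partial fractions:
\begin{equation}\label{eq:partial}
  \prod_{j=1}^r\frac{b_j-t}{a_j-t}=1+\sum_{i=1}^r\frac{\rho_i}{a_i-t},
  \qquad
  \rho_i=(b_i-a_i)\prod_{j\ne i}\frac{b_j-a_i}{a_j-a_i}.
\end{equation}
For $j\ne i$, the numbers $a_j$ and $b_j$ lie on the same side of $a_i$, so
$\rho_i>0$. Put $w_i\coloneqq\sqrt{\rho_i}$. Setting $t=b_j$ in
\eqref{eq:partial} shows that $x\coloneqq(\Delta-b_jI)^{-1}w$ satisfies
$w^\top x=-1$. Hence $x\ne0$ and
\[
  (\Delta+ww^\top-b_jI)x=w-w=0.
\]
Thus the $r$ distinct numbers $b_j$ are the eigenvalues of $\Delta+ww^\top$.

For general $k$, sort the indices into residue classes modulo $k$. The class of
$s$ carries the chain $a_s\le b_s\le a_{s+k}\le b_{s+k}\le\cdots$, to which the
first case applies. For $1\le s\le k$, let column $s$ of $W$ be the resulting
vector on this class and zero elsewhere. (An empty class gives a zero column.)
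Then $\Delta+WW^\top$ is block diagonal with respect to the classes, and each
block has the required eigenvalues.
\end{proof}

\section{The converse of symplectic interlacing}\label{sec:main}

We can now prove the main theorem of \cite{GMST}.

\begin{theorem}\label{thm:main}
Let $1\le k<n$, and let $\I\subseteq\{1,\ldots,n\}$ have $n-k$ elements. Suppose
that
\[
  0<\mu_1\le\cdots\le\mu_n,\qquad 0<d_1\le\cdots\le d_{n-k}
\]
satisfy \eqref{eq:interlacing}. Then some real symmetric positive definite matrix
$A$ of order $2n$ has
\[
  \sspec(A)=(\mu_1,\ldots,\mu_n),\qquad \sspec(A_\I)=(d_1,\ldots,d_{n-k}).
\]
One can take $A$ on the point-symplectic orbit of $\Lambda\oplus\Lambda$, where
$\Lambda\coloneqq\diag(\mu_n,\ldots,\mu_1)$.
\end{theorem}

\begin{proof}
Put $m\coloneqq n-k$. Permuting the modes, we may assume that
$\I=\{1,\ldots,m\}$. Let $c_j\coloneqq\min(d_j,\mu_{j+k})$ for $1\le j\le m$, and
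let $C\coloneqq\diag(c_1,\ldots,c_m)$. By \eqref{eq:interlacing} and the ordering
of the two lists,
\[
  \mu_j\le c_j\le\mu_{j+k},\quad c_j\le d_j\quad(1\le j\le m),
  \qquad
  d_j\le c_{j+k}\quad(1\le j\le m-k).
\]
So Lemma~\ref{lem:update} applies to each of the pairs
\begin{align}
  a&=(c_1^2,\ldots,c_m^2), & b&=(d_1^2,\ldots,d_m^2),\label{eq:local}\\
  a&=(\underbrace{0,\ldots,0}_{k},c_1^2,\ldots,c_m^2), &
  b&=(\mu_1^2,\ldots,\mu_n^2).\label{eq:global}
\end{align}
The first pair gives an $m\times k$ matrix $U$ such that $C^2+UU^\top$ has
eigenvalues $d_1^2,\ldots,d_m^2$. The second gives, after its first $k$ rows are
moved to the bottom, an $n\times k$ matrix
$V=\begin{bsmallmatrix}V_1\\V_2\end{bsmallmatrix}$, with $V_2$ square, such that
$(C^2\oplus0_k)+VV^\top$ has eigenvalues $\mu_1^2,\ldots,\mu_n^2$. Define
\[
  L\coloneqq\begin{bmatrix}C&U\\0&I_k\end{bmatrix},\qquad
  K\coloneqq\begin{bmatrix}I_m&V_1-U\\0&V_2\end{bmatrix},\qquad
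  A\coloneqq LL^\top\oplus K^\top K.
\]
Since $KL=\begin{bsmallmatrix}C&V_1\\0&V_2\end{bsmallmatrix}$, we have
\[
  K(LL^\top)K^\top=(C^2\oplus0_k)+VV^\top.
\]
This matrix has the positive eigenvalues $\mu_j^2$. Hence $K$ is invertible, and
Lemma~\ref{lem:orbit} places $A$ on the point-symplectic orbit of
$\Lambda\oplus\Lambda$. In particular, $A$ is positive definite and
$\sspec(A)=(\mu_1,\ldots,\mu_n)$.

Reading off the leading $m\times m$ blocks of $LL^\top$ and $K^\top K$ gives
\[
  A_\I=(C^2+UU^\top)\oplus I_m .
\]
Lemma~\ref{lem:orbit}, with $I_m$ in the role of $K$, yields
$\sspec(A_\I)=(d_1,\ldots,d_m)$.
\end{proof}

\section{Explicit realization}\label{sec:construction}

For $\I=\{1,\ldots,n-k\}$, the proof amounts to the following recipe.

\begin{enumerate}
\item \emph{Intermediate spectrum.} Set $c_j=\min(d_j,\mu_{j+k})$.

\item \emph{The two updates.} Split each of the pairs \eqref{eq:local} and
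\eqref{eq:global} into residue classes modulo $k$, and erase equal neighbours in
each class. The nonzero entries of $U$ and $V$ are the numbers $\sqrt{\rho_i}$
from \eqref{eq:partial}.

\item \emph{The realizing matrix.} With $Z\coloneqq V_1-U$, form
\begin{equation}\label{eq:explicit}
  A=\begin{bmatrix}C^2+UU^\top&U\\U^\top&I_k\end{bmatrix}
  \oplus
  \begin{bmatrix}I_{n-k}&Z\\Z^\top&Z^\top Z+V_2^\top V_2\end{bmatrix}.
\end{equation}
\end{enumerate}

No step requires a matrix inverse, an eigenvalue computation, or a singular value
decomposition. If the point transformation is also wanted, it is given by
$X=K^{-1}O\Lambda^{1/2}$, where the columns of $O$ are orthonormal eigenvectors
of $(C^2\oplus0_k)+VV^\top$ for $\mu_n^2,\ldots,\mu_1^2$.

For example, take $n=3$, $k=1$, $\mu=(1,4,4)$, and $d=(2,5)$. Then
$C=\diag(2,4)$, $U=(0,3)^\top$, and $V=(3,0,2)^\top$, so that $A=P\oplus Q$ with
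\[
  P=\begin{bmatrix}4&0&0\\0&25&3\\0&3&1\end{bmatrix},\qquad
  Q=\begin{bmatrix}1&0&3\\0&1&-3\\3&-3&22\end{bmatrix},\qquad
  PQ=\begin{bmatrix}4&0&12\\9&16&-9\\3&0&13\end{bmatrix}.
\]
The eigenvalues of $PQ$ are $1,16,16$, the squares of the $\mu_j$. Deleting the
third mode leaves $\diag(4,25)\oplus I_2$, whose symplectic spectrum is $(2,5)$.

\begin{remark}
The case of the theorem of Chu and Chu that is needed in \cite{GMST} is a
by-product of the construction. The matrices
$\begin{bsmallmatrix}C&V_1\\0&V_2\end{bsmallmatrix}$ and
$\begin{bsmallmatrix}C&U\\0&0\end{bsmallmatrix}$ differ only in their last $k$
columns. The first has singular values $\mu_1,\ldots,\mu_n$, and the second has
singular values $d_1,\ldots,d_{n-k}$ together with $k$ zeros.
\end{remark}

\section{Application to Gaussian marginals}\label{sec:gaussian}

In a standard normalization, the covariance matrices of $n$-mode Gaussian states
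are exactly the positive definite matrices of order $2n$ whose symplectic
eigenvalues are all at least $1$. Tracing out the modes outside $\I$ replaces $A$
by $A_\I$; see \cite{Serafini}. We thus recover the marginal criterion of
\cite{GMST}.

\begin{corollary}
Let $1\le k<n$, $1\le\mu_1\le\cdots\le\mu_n$, and $0<d_1\le\cdots\le d_{n-k}$.
These lists are the symplectic spectra of an $n$-mode Gaussian state and of one
of its $(n-k)$-mode marginals if and only if \eqref{eq:interlacing} holds.
\end{corollary}

\begin{proof}
The inequalities are necessary by \cite{KTV}. If they hold, the matrix
\eqref{eq:explicit} has the two prescribed spectra, and it is a covariance matrix
because $\mu_1\ge1$.
\end{proof}

\section{Conclusion}

Interlacing with step $2k$ splits, at the spectrum $\min(d_j,\mu_{j+k})$, into
two interlacings with step $k$. Each is realized by a direct sum of rank-one
updates of a diagonal matrix, and the product $KL$ joins the two. This proves the
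converse of the symplectic interlacing theorem for every $k$, with arbitrary
multiplicities, and on the point-symplectic orbit.

\end{document}
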